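\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zbar}{\overline{Z}}

\title[Collapse and saturation: a short proof]{A short proof of collapse and saturation for radial nodal solutions of the Minkowski curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider radial solutions with a fixed number of zeros of
\[
-\operatorname{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\lambda u+\mu g(u)
\quad\text{in }\mathcal B_R,\qquad u=0\quad\text{on }\partial\mathcal B_R .
\]
Boscaggin, Colasuonno and Ziegele recently showed that, as $\mu\to+\infty$, such solutions either collapse to zero or approach a piecewise affine function with slopes $\pm1$, and that both behaviours occur. We give a short, self-contained proof of these two theorems. It rests on the fact that the energy $E$ of a solution does not increase, while $r^{2N-2}E$ does not decrease. No winding numbers, rotation estimates or backward shooting are needed. In the collapsing case the proof gives $C^1$ convergence on every compact subset of $(0,R]$, and we show that this cannot in general be extended to $[0,R]$.
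\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathcal B_R\subset\R^N$, $N\ge2$, be the open ball with centre $0$ and radius $R$. This note deals with the radial solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\displaystyle-\operatorname{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\lambda u+\mu g(u)&\text{in }\mathcal B_R,\\[2mm]
u=0&\text{on }\partial\mathcal B_R,
\end{cases}
\end{equation}
where $\lambda\ge0$ is fixed and $\mu>0$ is large. The hypotheses on $g\colon\R\to\R$ are those of \cite{BCZ}:
\begin{enumerate}
\item[$(g_1)$] $g$ is locally Lipschitz;
\item[$(g_2)$] $C_1|s|^\gamma\le sg(s)\le C_2|s|^\gamma$ for $|s|<\delta$, with constants $\delta>0$, $\gamma>2$ and $C_2\ge C_1>0$;
\item[$(g_3)$] $sg(s)>0$ whenever $s\ne0$.
\end{enumerate}
Given an integer $\ell\ge1$, we call \emph{$\ell$-solution} a radial solution $u=u(r)$ of \eqref{eq:main} which is positive at $r=0$ and has exactly $\ell-1$ zeros in $(0,R)$. We write $\lambda_1^{\rm rad}<\lambda_2^{\rm rad}<\cdots$ for the radial Dirichlet eigenvalues of $-\Delta$ in $\mathcal B_R$.

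The left-hand side of \eqref{eq:main} is, up to normalization, the mean curvature of a spacelike graph in Lorentz--Minkowski space; see Bartnik and Simon \cite{BaSi82}. For $\lambda=0$ and $\mu$ large, Boscaggin and Garrione \cite{BoGa19} found pairs of nodal solutions by shooting. They also identified $R-r$ as the only nonzero limit of positive solutions, and indicated that nodal solutions should have polygonal limits \cite[Section~3.2]{BoGa19}. Similar profiles appear in the periodic problem studied in \cite{BoFe20}. The multiplicity result was extended to $\lambda\ge0$ by Boscaggin, Colasuonno and Ziegele \cite{BCZ0}, who then described the limit $\mu\to+\infty$ in \cite{BCZ}.

Our purpose is to give a simpler proof of the two theorems of \cite{BCZ}. The first one classifies the possible limits.

\begin{theorem}\label{thm:dichotomy}
Suppose $(g_1)$--$(g_3)$ and fix $\ell\ge1$. Let $\mu_n\to+\infty$, and let $u_n$ be an $\ell$-solution for $\mu=\mu_n$. Then a subsequence of $(u_n)$ has one of the following two properties.
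\begin{enumerate}
\item It tends to $0$ in $C([0,R])$, and in $C^1([\bar r,R])$ for every $\bar r\in(0,R)$.
\item It tends in $C([0,R])$ to a piecewise affine function $u_\infty$ with $|u_\infty'|=1$ a.e. This function has exactly $\ell-1$ zeros in $(0,R)$, decreases strictly from $r=0$ to its first zero in $(0,R]$, and has exactly one local extremum between consecutive zeros.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{BCZ}, where (1) is stated for some $\bar r$ rather than for all. The authors of \cite{BCZ} expected that $\bar r=0$ would also be admissible. We show in Section~\ref{sec:origin} that it is not when $\lambda=0$ and $g$ is a supercritical power.

Here is the idea of the proof. As in \cite{BCZ}, we divide the equation by $\mu$ and pass to the limit. The difficulty is to keep a nontrivial limiting trajectory away from the origin of the phase plane. This is done in \cite{BCZ} by showing that such a trajectory would oscillate infinitely often near the origin. We use instead the two monotonicity properties
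\[
E'\le0,\qquad \bigl(r^{2N-2}E\bigr)'\ge0
\]
of the energy. Both survive division by $\mu$, so the limiting energy is either identically zero or everywhere positive. This already gives the dichotomy, with no assumption on the number of zeros. For the $C^1$ convergence in (1), the mean value theorem provides one point where $E\le C\|u\|_\infty^2$, and the two monotonicity properties carry the bound to all of $(0,R]$. This replaces the estimates on $u'/u$, $\mu g(u)$ and $u''$ in \cite[Section~3]{BCZ}.

The second result is \cite[Theorem~1.2]{BCZ}.

\begin{theorem}\label{thm:realization}
Suppose $(g_1)$--$(g_3)$ and fix $\ell\ge1$. There is $\bar\mu>0$ with the following properties.
\begin{itemize}
\item For each $\mu>\bar\mu$ there is an $\ell$-solution $u^{(l)}_\mu$, and every sequence $\mu_n\to+\infty$ has a subsequence along which $u^{(l)}_{\mu_n}$ satisfies alternative~(2) of Theorem~\ref{thm:dichotomy}. If $\ell=1$, the limit is $R-r$.
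\item If $\lambda<\lambda_\ell^{\rm rad}$, then for each $\mu>\bar\mu$ there is also an $\ell$-solution $u^{(s)}_\mu$, and $u^{(s)}_\mu\to0$ in $C([0,R])$ as $\mu\to+\infty$.
\end{itemize}
\end{theorem}

The proof in \cite{BCZ} relies on a rotation estimate for planar Hamiltonian systems, used forwards for the small solutions and backwards for the large ones. We avoid it because our limit analysis applies directly to the Cauchy problem. If $u(0)=\alpha$ is small and fixed, the limit has small amplitude and slopes $\pm1$, so it must have many zeros. Shooting on the two sides of $\alpha$ then gives both families.

Several ingredients are borrowed. From \cite{BCZ} we take the limiting system, the inequality $E'\le0$, and the idea of starting the $C^1$ estimate on a long nodal interval. Weighted energies such as $r^{2N-2}E$ are classical for semilinear and $p$-Laplacian equations; see for instance \cite{PeSe83,CGY13}. Shooting with two disjoint open sets is equally classical \cite{BLP81,MTW90}, and the search on both sides of a strongly oscillating solution is the scheme of \cite{BoGa19,BCZ0}. What we add is the way these are combined. None of the results of \cite{BCZ0,BCZ} is used.

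Section~\ref{sec:prel} contains the preliminaries. Theorems~\ref{thm:dichotomy} and~\ref{thm:realization} are proved in Sections~\ref{sec:dich} and~\ref{sec:real}. Section~\ref{sec:origin}, which is not needed for them, discusses the case $\bar r=0$.

\section{Preliminaries}\label{sec:prel}

\subsection{The radial shooting problem}

We set
\[
\varphi(s)=\frac{s}{\sqrt{1-s^2}},\qquad f(s)=\lambda s+\mu g(s),\qquad
F(s)=\int_0^sf,\qquad G(s)=\int_0^sg .
\]
By $(g_3)$, the functions $F$ and $G$ vanish at $0$, increase strictly on $[0,+\infty)$ and decrease strictly on $(-\infty,0]$. A radial solution of \eqref{eq:main} is a function $u\in C^1([0,R])$ with $|u'|<1$ and $u(R)=0$ such that $p:=\varphi(u')$ satisfies
\begin{equation}\label{eq:radial}
(r^{N-1}p)'=-r^{N-1}f(u),\qquad p(0)=0 .
\end{equation}
Replacing the condition $u(R)=0$ by $u(0)=\alpha$ and integrating, we get the Cauchy problem
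\begin{equation}\label{eq:cauchy}
u(0)=\alpha,\qquad u'=\varphi^{-1}(p)=\frac{p}{\sqrt{1+p^2}},\qquad
p(r)=-r\int_0^1t^{N-1}f(u(rt))\,dt .
\end{equation}
This is a Volterra equation without singularity, in which $\varphi^{-1}$ is $1$-Lipschitz and bounded by $1$. Successive approximations, all of which take values in $[\alpha-R,\alpha+R]$, give a unique solution $u_\alpha$ on $[0,R]$; compare \cite[Lemma~3.2]{BoGa19}. Clearly $u_0\equiv0$. For fixed $\mu$, and $\alpha,\beta$ in a bounded set, Gronwall's inequality gives
\begin{equation}\label{eq:lip}
\|u_\alpha-u_\beta\|_{C^1([0,R])}\le C|\alpha-\beta| .
\end{equation}

\subsection{The energy}

Along a solution of \eqref{eq:cauchy}, define
\[
H=\sqrt{1+p^2}-1,\qquad E=H+F(u).
\]
We have $pu'=\bigl(1+\sqrt{1-u'^2}\bigr)H$, and
\begin{equation}\label{eq:H}
u'^2\le pu'\le2H\le p^2,\qquad |p|-1\le H\le|p| .
\end{equation}

\begin{lemma}\label{lem:energy}
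On $[0,R]$, the function $E$ is nonincreasing and $r^{2N-2}E$ is nondecreasing.
\end{lemma}

\begin{proof}
For $r>0$, equation \eqref{eq:radial} gives
\begin{equation}\label{eq:dE}
E'=u'\bigl(p'+f(u)\bigr)=-\frac{N-1}{r}\,pu' .
\end{equation}
Since $0\le pu'\le2H\le2E$, it follows that $-(2N-2)E/r\le E'\le0$.
\end{proof}

If $\alpha>0$, then $E>0$ near $r=0$, and hence on $[0,R]$ by the lemma. In particular, all zeros of $u_\alpha$ are simple.

\subsection{Counting zeros}

Let $Z(y)$ and $\Zbar(y)$ be the numbers of zeros of a function $y$ in $(0,R)$ and in $[0,R]$, respectively. Neighbourhoods are always taken relative to $[0,R]$.

\begin{lemma}\label{lem:zeros}
Let $y_n\to y$ in $C([0,R])$, with $y(0)\neq0$. Suppose that each zero of $y$ has a neighbourhood on which $y_n\to y$ in $C^1$ and $y'\ne0$. Then, for $n$ large,
\[
Z(y)\le Z(y_n)\qquad\text{and}\qquad\Zbar(y_n)\le\Zbar(y).
\]
\end{lemma}

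\begin{proof}
The zeros of $y$ are isolated, hence finite in number. Surround them by small disjoint intervals. For $n$ large, $y_n$ has no zero outside these intervals and is strictly monotone on each of them. It also changes sign on each interval surrounding a zero of $y$ in $(0,R)$.
\end{proof}

\section{Proof of Theorem \ref{thm:dichotomy}}\label{sec:dich}

We first prove the dichotomy, and then the $C^1$ convergence in (1). The dichotomy is a property of the Cauchy problem: the next statement involves neither a boundary condition nor a bound on the number of zeros.

\begin{proposition}\label{prop:limit}
Let $\mu_n\to+\infty$, and let $u_n$ solve \eqref{eq:cauchy} with $\mu=\mu_n$ and $u_n(0)\to\alpha\in[0,+\infty)$. Along a subsequence, $u_n$ converges uniformly to a function $u_\infty$ such that
\begin{equation}\label{eq:amplitude}
G(u_\infty)\le G(\alpha)\quad\text{on }[0,R].
\end{equation}
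In particular, $u_\infty\equiv0$ if $\alpha=0$. If $\alpha>0$, then:
\begin{enumerate}
\item[(a)] $u_\infty$ is piecewise affine with slopes $\pm1$, equals $\alpha-r$ as long as it stays positive, and has at most one corner in any interval on which it does not vanish;
\item[(b)] near each zero of $u_\infty$, the function $u_\infty$ is affine and $u_n\to u_\infty$ in $C^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $|u_n'|<1$, a subsequence converges uniformly to some $u_\infty$. Let $p_n=\varphi(u_n')$, and let $E_n$ be the energy of $u_n$. By \eqref{eq:cauchy} and \eqref{eq:H}, uniformly on $[0,R]$,
\[
\frac{p_n}{\mu_n}\to q:=-r\int_0^1t^{N-1}g(u_\infty(rt))\,dt,
\qquad
\frac{E_n}{\mu_n}\to e:=|q|+G(u_\infty).
\]
The function $e$ is continuous and $e(0)=G(\alpha)$. By Lemma~\ref{lem:energy}, $e$ is nonincreasing and $r^{2N-2}e$ is nondecreasing. The first of these properties gives \eqref{eq:amplitude}.

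Now let $\alpha>0$. Then $e>0$ near $0$, and the second property gives $e>0$ on $[0,R]$. Therefore
\begin{equation}\label{eq:nocommon}
u_\infty\text{ and }q\text{ have no common zero.}
\end{equation}
Moreover,
\begin{equation}\label{eq:sign}
u_n'=\varphi^{-1}(p_n)\to\operatorname{sign}q\quad\text{locally uniformly on }\{q\ne0\},
\end{equation}
so $u_\infty'=\operatorname{sign}q$ on that set. Together, \eqref{eq:nocommon} and \eqref{eq:sign} prove (b).

To prove (a), put $w=r^{N-1}q$, so that
\[
w(0)=0,\qquad w'=-r^{N-1}g(u_\infty).
\]
By $(g_3)$, $w$ is negative from $0$ (excluded) up to the first zero of $u_\infty$, or up to $R$ if there is none. By \eqref{eq:nocommon}, the zeros of $w$ in $(0,R]$ are simple. Hence $w$ has finitely many zeros, and between them $u_\infty'=\operatorname{sign}w$ is constant. Finally, on an interval where $u_\infty\ne0$, the function $w$ is strictly monotone, so it vanishes at most once.
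\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}, first part]
We have $0<u_n(0)<R$, because $|u_n'|<1$ and $u_n(R)=0$. So we may assume that $u_n(0)\to\alpha$ and apply Proposition~\ref{prop:limit}. If $\alpha=0$, then $u_n\to0$ uniformly. If $\alpha>0$, then (b) allows us to use Lemma~\ref{lem:zeros}. Since $u_\infty(R)=0$, for $n$ large we get
\[
Z(u_\infty)\le Z(u_n)=\ell-1,\qquad \ell=\Zbar(u_n)\le\Zbar(u_\infty)=Z(u_\infty)+1 .
\]
Thus $Z(u_\infty)=\ell-1$. Between consecutive zeros $u_\infty$ has a local extremum, and every such extremum is a corner. The rest of alternative (2) therefore follows from (a).
\end{proof}

It remains to control the derivative when $u_n\to0$.

\begin{lemma}\label{lem:gradient}
Let $h=R/(4\ell)$. There is a constant $C$, independent of $\mu$, such that every solution of \eqref{eq:cauchy} with $Z(u)\le\ell-1$ and $M:=\|u\|_\infty<\min\{\delta,h/2\}$ satisfies
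\[
|u'(r)|\le CM\,r^{1-N}\qquad\text{for }0<r\le R .
\]
\end{lemma}

\begin{proof}
Below, $C$ denotes constants depending only on $N$, $R$, $\ell$, $C_1$ and $C_2$. Since $Z(u)\le\ell-1$, the function $u$ has constant sign on some interval $(a,a+4h)\subset(0,R)$. By the mean value theorem there are
\[
r_1\in(a+h,a+2h),\quad r_2\in(a+3h,a+4h)\qquad\text{with}\qquad|u'(r_i)|\le M/h\le1/2 .
\]
In particular $|p(r_i)|\le2M/h$. The function $v=r^{N-1}p$ is monotone on $[r_1,r_2]$, because $v'=-r^{N-1}f(u)$ has constant sign there. Hence $|v|\le CM$ on $[r_1,r_2]$. As $r_2-r_1>h$, the mean value theorem now gives $r_3\in(r_1,r_2)$ with $|v'(r_3)|\le CM$. Since $r_3>h$, we have shown that
\[
|p(r_3)|+|f(u(r_3))|\le CM .
\]
By $(g_2)$, $F(s)\le(C_2/C_1)\,sf(s)$ for $|s|<\delta$. With \eqref{eq:H}, this yields $E(r_3)\le CM^2$. Finally, by \eqref{eq:H} and Lemma~\ref{lem:energy},
\[
r^{2N-2}u'(r)^2\le2r^{2N-2}E(r)\le2R^{2N-2}E(R)\le2R^{2N-2}E(r_3)\le CM^2 .\qedhere
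\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}, second part]
If $u_n\to0$ uniformly, Lemma~\ref{lem:gradient} applies for $n$ large. It gives $|u_n'|\le C\bar r^{\,1-N}\|u_n\|_\infty\to0$ on $[\bar r,R]$, for every $\bar r\in(0,R)$.
\end{proof}

\section{Proof of Theorem \ref{thm:realization}}\label{sec:real}

For $\mu>0$, consider the disjoint sets
\[
A_\mu=\{\alpha>0:\Zbar(u_\alpha)<\ell\},\qquad B_\mu=\{\alpha>0:Z(u_\alpha)\ge\ell\}.
\]
They are open, by \eqref{eq:lip} and Lemma~\ref{lem:zeros}. Let $S_\mu=(0,+\infty)\setminus(A_\mu\cup B_\mu)$. Then $\alpha\in S_\mu$ means that $Z(u_\alpha)<\ell\le\Zbar(u_\alpha)$, which says precisely that $u_\alpha$ is an $\ell$-solution. Since intervals are connected,
\begin{equation}\label{eq:between}
\text{between a point of $A_\mu$ and a point of $B_\mu$ there is a point of $S_\mu$.}
\end{equation}

Fix $\alpha_*\in(0,R)$ so small that
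\begin{equation}\label{eq:alphastar}
G(\alpha_*)<\min\Bigl\{G\Bigl(\frac{R}{2\ell}\Bigr),\,G\Bigl(-\frac{R}{2\ell}\Bigr)\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:oscillation}
Each $\alpha\in(0,\alpha_*]$ belongs to $B_\mu$ for all sufficiently large $\mu$.
\end{lemma}

\begin{proof}
Otherwise there are $\mu_n\to+\infty$ and solutions $u_n$ of \eqref{eq:cauchy} with $u_n(0)=\alpha$ and $Z(u_n)\le\ell-1$. Let $u_\infty$ be given by Proposition~\ref{prop:limit}. By (b) and Lemma~\ref{lem:zeros}, $Z(u_\infty)\le\ell-1$, so $u_\infty$ has constant sign on an open interval of length $R/\ell$. By (a), it is affine with slope $\pm1$ on at least one half of that interval. Hence $|u_\infty|\ge R/(2\ell)$ at some point, which contradicts \eqref{eq:amplitude} and \eqref{eq:alphastar}.
\end{proof}

From now on, $\bar\mu>0$ is such that $\alpha_*\in B_\mu$ for all $\mu>\bar\mu$.

\subsection{The small solutions}

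Assume that $\lambda<\lambda_\ell^{\rm rad}$. The next lemma is the usual linearization at zero.

\begin{lemma}\label{lem:linear}
For fixed $\mu>0$, the set $A_\mu$ contains all sufficiently small $\alpha>0$.
\end{lemma}

\begin{proof}
Let $\alpha\to0^+$. By \eqref{eq:lip} with $\beta=0$, the functions $y_\alpha=u_\alpha/\alpha$ are bounded in $C^1$. By \eqref{eq:cauchy}, $y_\alpha(0)=1$ and
\[
y_\alpha'(r)=-r\sqrt{1-u_\alpha'(r)^2}\int_0^1t^{N-1}\Bigl(\lambda y_\alpha(rt)+\mu\,\frac{g(u_\alpha(rt))}{\alpha}\Bigr)dt .
\]
The square root tends uniformly to $1$, and $g(u_\alpha)/\alpha=O(\alpha^{\gamma-2})$ by $(g_2)$. By the Arzel\`a--Ascoli theorem and this formula, $y_\alpha$ converges in $C^1$ to the unique regular radial solution $\psi$ of $-\Delta\psi=\lambda\psi$ with $\psi(0)=1$.

Now $\psi(r)=\Psi(\sqrt\lambda\,r)$, where $\Psi$ is the corresponding solution on $[0,+\infty)$ for $\lambda=1$. The zeros of $\Psi$ are simple, and they are the numbers $R(\lambda_j^{\rm rad})^{1/2}$, $j\ge1$. Thus $\Zbar(\psi)=\#\{j:\lambda_j^{\rm rad}\le\lambda\}<\ell$, and Lemma~\ref{lem:zeros} completes the proof.
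\end{proof}

Let $\mu>\bar\mu$. By Lemma~\ref{lem:linear} and \eqref{eq:between}, the set $S_\mu$ is nonempty and bounded away from $0$. As it is closed in $(0,+\infty)$, it has a minimum. Let $u^{(s)}_\mu$ be the $\ell$-solution with $u^{(s)}_\mu(0)=\min S_\mu$.

For any $\alpha\in(0,\alpha_*]$, Lemmas~\ref{lem:oscillation} and~\ref{lem:linear} and \eqref{eq:between} show that $\min S_\mu<\alpha$ when $\mu$ is large. Hence $u^{(s)}_\mu(0)\to0$. By Proposition~\ref{prop:limit}, every sequence $\mu_n\to+\infty$ has a subsequence along which $u^{(s)}_{\mu_n}\to0$ uniformly. So the whole family tends uniformly to $0$.

\subsection{The large solutions}

Let $\lambda\ge0$ be arbitrary and $\mu>\bar\mu$. Since $|u_R'|<1$, the solution starting from $\alpha=R$ is positive on $[0,R]$, so $R\in A_\mu$. On the other hand, $\alpha_*\in B_\mu$. By \eqref{eq:between}, there is an $\ell$-solution $u^{(l)}_\mu$ with
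\[
\alpha_*<u^{(l)}_\mu(0)<R .
\]
As $\alpha_*$ does not depend on $\mu$, alternative (1) of Theorem~\ref{thm:dichotomy} is impossible along any sequence $\mu_n\to+\infty$. So (2) holds along a subsequence. If $\ell=1$, the limit has slope $-1$ on $[0,R]$ and vanishes at $R$, so it equals $R-r$. This completes the proof of Theorem~\ref{thm:realization}.\qed

\section{The derivative near the origin}\label{sec:origin}

We finally show that $\bar r=0$ cannot be allowed in Theorem~\ref{thm:dichotomy}. The argument is the one Azzollini \cite{Az16} used, up to the first zero, to construct supercritical ground states; it rests on a Pohozaev-type identity that he takes from Erbe--Tang and Pucci--Serrin. For a pure power the identity remains valid across the zeros of $u$.

\begin{proposition}\label{prop:origin}
Let $N\ge3$, $\lambda=0$ and $g(s)=|s|^{\gamma-2}s$ with $\gamma>2N/(N-2)$. There is $c=c(N,\gamma)>0$ such that $\|u'\|_\infty\ge c$ for every $\ell$-solution $u$, whatever the values of $\ell\ge1$ and $\mu>0$.
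\end{proposition}

\begin{proof}
Set $\kappa=N-1-N/\gamma$. The condition on $\gamma$ gives $N/2<\kappa<N$. Define
\[
P=r^NE+\frac N\gamma\,r^{N-1}pu .
\]
Using \eqref{eq:radial}, \eqref{eq:dE} and $uf(u)=\gamma F(u)$, we find
\[
P'=r^{N-1}\bigl(NH-\kappa\,pu'\bigr)=r^{N-1}H\Bigl(N-\kappa\bigl(1+\sqrt{1-u'^2}\bigr)\Bigr).
\]
Since $P(0)=0<R^NE(R)=P(R)$, there is a point where $P'>0$. At that point $\sqrt{1-u'^2}<N/\kappa-1$, and the right-hand side is a constant in $(0,1)$.
\end{proof}

For these data, the solutions $u^{(s)}_\mu$ of Theorem~\ref{thm:realization} exist for every $\ell$. They tend to $0$ in $C([0,R])$ and in $C^1([\bar r,R])$ for all $\bar r\in(0,R)$, but along no sequence do they converge in $C^1([0,R])$.

\end{document}
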